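# Nonlinear hyperbolic problems can be inherently sequential in time: A complexity perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel-in-time methods such as Parareal and multigrid reduction-in-time (MGRIT) perform poorly on hyperbolic partial differential equations (PDEs). For linear advection, the failure can be traced to the coarse-grid operator and repaired. We show that nonlinear problems contain an obstruction that applies to every solver. For a fixed Hamilton–Jacobi equation in three dimensions, whose Hamiltonian may be a polynomial, approximating the viscosity solution is P-hard, and so is solving any monotone discretization. For one such equation, $O(D)$ steps of the upwind scheme simulate $D$ steps of an arbitrary Turing machine. Solving $n_t$ steps in depth $n_t^{1-\varepsilon}$ with polynomial work would therefore give a polynomial speed-up for all such computations. For a fixed scalar conservation law in two dimensions, approximating the entropy solution is at least as hard as evaluating comparator circuits, and solving the upwind scheme is exactly as hard. Under standard conjectures of parallel complexity, no inexpensive coarse-grid operator can make multilevel MGRIT converge at a mesh-independent rate for these equations. For order-preserving algorithms, we obtain an unconditional lower bound.

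**Keywords:** Parallel-in-time methods, MGRIT, Parareal, conservation laws, Hamilton–Jacobi equations, P-completeness

## 1 Introduction

Parallel-in-time methods try to compute $n_t$ steps of a time-stepping scheme in far fewer than $n_t$ sequential stages. Parareal [1] and MGRIT [2] achieve this for many diffusive problems. For hyperbolic problems they often converge slowly or not at all [3, 4, 5].

De Sterck, Friedhoff, Krzysik and MacLachlan [6] ask what makes these problems fundamentally difficult. For linear advection, their Fourier analysis identifies a poor coarse-grid correction of characteristic components, which better coarse-grid operators can cure [7]. The same approach gives mesh-independent convergence in experiments on one-dimensional conservation laws with shocks [8]. This raises the question of whether every well-posed hyperbolic problem can be parallelized in time by a sufficiently good algorithm.

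Here, we show that the answer is no, unless standard conjectures of complexity theory fail. We consider the Hamilton–Jacobi equation

$$\varphi_t+H(\nabla\varphi)=0,\qquad x\in\mathbb R^3, \tag{1}$$

with, for example, $H(p)=\min_i|p_i|$ or $H(p)=(p_1p_2p_3)^2$, and the scalar conservation law

$$u_t+\partial_x(-u)^++\partial_y(u-1)^+=0,\qquad (x,y)\in\mathbb R^2, \tag{2}$$

where $a^+=\max(a,0)$. Boundary conditions are periodic. We prove the following.

- Approximating the solution of (1), or of any monotone scheme for it, is P-hard. For the upwind scheme with $H(p)=\min_i|p_i|$, the reduction loses only a constant factor in the number of time steps (Theorem 4).
- Approximating the solution of (2), or of any monotone scheme for it, is hard for the class CC of comparator circuits (Theorem 8). For the upwind scheme this is the exact complexity (Theorem 9).

The equations are fixed and have no source terms or variable coefficients. Only the initial data vary. The difficulty is not caused by chaos, since (1) is a contraction in $L^\infty$ and (2) is a contraction in $L^1$. Nor does it come from asking for high accuracy, or from features of one grid: it is already present in the exact solution of the PDE.

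Section 2 describes the cost model and assumptions. Sections 3 and 4 treat (1) and (2), respectively. Section 5 gives the consequences for MGRIT, Section 6 compares with the literature, and Section 7 concludes. Three combinatorial proofs are placed in the appendices.

## 2 Preliminaries

Section 2.1 fixes the cost model, Section 2.2 states the complexity assumptions, and Section 2.3 recalls two classical error estimates.

### 2.1 Time-parallel solvers

Consider a one-step scheme with $n_x$ points per space dimension, $n_t$ time steps, and $N$ space-time unknowns. A *solver* receives the initial grid values and returns the values at step $n_t$, to a given tolerance in the maximum norm. It may use any method.

The *work* of a solver is its total number of operations. Its *depth* is the length of the longest chain of dependent operations, that is, its run time with unlimited processors and free communication. Formally, we use uniform Boolean circuits [9]. Arithmetic on numbers with polynomially many bits has polylogarithmic depth, so finite-precision numerical algorithms are included. Time-stepping an explicit scheme takes $n_t$ stages.

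We call an algorithm or a reduction *fast* if it has polynomial work and polylogarithmic depth. Problems with fast algorithms form the class NC, and problems solvable in polynomial time form the class P. A problem is *hard* for a class if every problem in the class has a fast reduction to it.

Every explicit linear scheme has a fast solver, obtained by multiplying the time-stepping matrices in a binary tree. An obstruction in this model must therefore be nonlinear.

### 2.2 Assumptions and notation

Our reductions are unconditional. To turn them into lower bounds, we use the following conjectures.

**Assumption 1.** $\mathrm P\ne\mathrm{NC}$.

A *comparator circuit* has wires carrying bits, and a sequence of gates. Each gate replaces the bits $a,b$ on two wires by $a\vee b$ and $a\wedge b$. Evaluating such circuits is the defining problem of the class CC, and is equivalent to the stable marriage problem [10, 11].

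**Assumption 2.** Comparator circuits have no fast evaluation algorithm.

This conjecture, and evidence for it, are discussed in [10, 11].

The *prediction problem* for a one-dimensional, nearest-neighbour cellular automaton is as follows. Given $2D+1$ consecutive cells, find a specified bit of the middle cell after $D$ steps. A one-tape Turing machine is such an automaton, so prediction is P-hard for a suitable automaton.

**Assumption 3.** For some automaton, prediction has no algorithm with polynomial work and depth $O(D^\gamma)$ for any $\gamma<1$.

This is a quantitative strengthening of Assumption 1, in the spirit of strict P-completeness [12]. Its failure would give a polynomial parallel speed-up for every one-tape Turing machine.

Throughout, $e_i$ is the $i$th coordinate vector, $h$ is the mesh size, and $\tau=\delta t/h$ is a fixed rational number. Constants may depend on the equation, the scheme and the automaton.

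### 2.3 Monotone schemes

For (1) we use viscosity solutions and their comparison principle [13]. A *monotone scheme* has the form $U^{k+1}=U^k-\delta t\,\widehat H$, where $\widehat H$ is a locally Lipschitz function of the difference quotients on a fixed stencil and is consistent with $H$. The update must be nondecreasing in each stencil value when the difference quotients are bounded by 3.

If $0\le\varphi_0\le1$ has Lipschitz constant 2 and $T\ge1$, then

$$|U^k(x)-\varphi(x,k\,\delta t)|\le C\sqrt{hT},\qquad k\,\delta t\le T, \tag{3}$$

with $C$ independent of $\varphi_0$, $h$ and $T$. This is the estimate of Crandall and Lions [14, Theorem 1], applied on the time interval $[0,1]$ to $\varphi(Tx,Tt)/T$.

For (2) we use entropy solutions. A *monotone scheme* is a consistent, conservative Cartesian scheme with Lipschitz numerical fluxes that is monotone for values in $[-1,2]$. For data with values in this range, Kuznetsov's estimate [15, 16] gives

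$$\|u_h(\cdot,t)-u(\cdot,t)\|_{L^1}\le C\,\mathrm{TV}(u_0)\,\big(h+\sqrt{ht}\big). \tag{4}$$

## 3 Hamilton–Jacobi equations

Section 3.1 introduces an erosion process on the lattice that evaluates circuits. Section 3.2 shows that the viscosity solution follows this process, and Section 3.3 gives the main results.

Throughout this section, $H\ge0$ is locally Lipschitz, and for some $\beta>0$ and $q\ge1$,

$$H(p)=0\ \text{ if } p_1p_2p_3=0,\qquad H(p)\ge\beta\min_i|p_i|^q\ \text{ if } |p|_\infty\le2. \tag{5}$$

The two examples in the introduction have $q=1$ and $q=6$. The first describes the etching of a solid at normal speed $\min_i|n_i|$, where $n$ is the unit normal.

### 3.1 Erosion and circuits

For $E\subset\mathbb Z^3$, define

$$\mathcal R(E)=\{x\in E:\ x-e_i\in E\text{ and }x+e_i\in E\text{ for some }i\},\qquad E_k=\mathcal R^k(E_0).$$

The complement of $E_k$ evolves by modified bootstrap percolation [18]. We call $F$ *stable* if $\mathcal R(F)=F$. Since $\mathcal R$ preserves inclusion, a stable subset of $E_0$ lies in every $E_k$.

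Informally, an axis-parallel beam survives only if both of its ends are supported, which gives an AND gate. The crossing point of two beams survives if either beam does, which gives an OR gate.

A *drawing* of a circuit of AND and OR gates is an acyclic directed graph with nodes in $\mathbb Z^3$. Its arcs are axis-parallel segments that meet only at common end nodes. Each node is one of the following:

- an input, with one outgoing arc and no incoming arc;
- an AND node, with two incoming arcs that arrive from opposite sides;
- an OR node, with at least one incoming arc.

Apart from the incoming pair at an AND node, no two arcs at a node are parallel. OR nodes with one incoming arc serve as bends and branch points. The *size* of a drawing is the larger of the side of its bounding box and the length of its longest directed path.

Every such circuit has a drawing of polynomial size. Indeed, one can place the gates far apart and route each wire through its own horizontal plane.

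**Lemma 1 (Erosion evaluates circuits).** *A drawing of size $\ell$, with given input bits and a given output node, has a fast reduction to a set $E_0$ of period $O(\ell)$ and a site $x_*$, with the following properties.*

1. *If the output is 1, then $x_*$ lies in a stable subset of $E_0$.*
2. *If the output is 0, then $x_*\notin E_{8\ell+1}$.*
3. *Changing an input at node $P$ from 0 to 1 only adds two neighbours of the site $8P$ to $E_0$.*

*Proof.* See Appendix A. ∎

### 3.2 Erosion by the differential equation

Let $[E]\subset\mathbb R^3$ consist of $E$ and all unit segments joining adjacent sites of $E$. Define

$$\phi_E(y)=\big(1-2\operatorname{dist}_\infty(y,[E])\big)^+,\qquad Q_x=x+[-\tfrac12,\tfrac12]^3 .$$

Then $\phi_E=1$ on $E$. If $x\in\mathbb Z^3\setminus E$, then $\operatorname{dist}_\infty(x,[E])\ge1$, so $\phi_E=0$ on the whole closed cube $Q_x$.

Let $\varphi$ be the viscosity solution of (1) with $\varphi_0=\phi_{E_0}$. By the comparison principle, $0\le\varphi\le1$, and $\varphi$ has Lipschitz constant 2 in space. It is nonincreasing in time because $H\ge0$.

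**Lemma 2 (Erosion of a cube).** *Let $\lambda\ge0$, $0<\epsilon\le1$ and $T_\epsilon=8/(\beta\epsilon^{q-1})$. Suppose $\varphi(\cdot,t_0)\le\lambda$ on three faces of $Q_x$ that meet at a corner. Then $\varphi(\cdot,t_0+T_\epsilon)\le\lambda+3\epsilon$ on $Q_x$.*

*Proof.* The conditions (5) are invariant under coordinate reflections. We may therefore take the cube to be $[0,1]^3$, the three faces to be $y_i=0$, and $t_0=0$. Put $c=\beta\epsilon^{q-1}/2$, so that $cT_\epsilon=4$. For $\delta>0$, define

$$w(y,t)=\lambda+\Theta(y_1+y_2+y_3-ct)+\sum_{i=1}^3\frac{\delta}{1-y_i},\qquad \Theta(s)=\epsilon(s+4)+\big((s+1)^+\big)^2 .$$

On $[-4,3]$, the function $\Theta$ is $C^1$, with $\Theta\ge0$ and $\Theta'\ge\epsilon$. Also, $\Theta(s)\ge1$ for $s\ge0$.

Suppose that $\varphi-w$ is positive somewhere on $[0,1)^3\times[0,T_\epsilon]$. Its maximum is attained, because $w\to\infty$ as $y_i\to1$. The maximum is not at $t=0$, where $w\ge1$. It is not on a face $y_i=0$, where $\varphi\le\lambda$ for all $t\ge0$. Hence the subsolution inequality $w_t+H(\nabla w)\le0$ holds at the maximum; as usual, this includes the case $t=T_\epsilon$.

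At this point $|\nabla w|_\infty\le2$, by the Lipschitz bound on $\varphi$. Moreover, each component of $\nabla w$ is at least $\Theta'$. Thus

$$w_t+H(\nabla w)\ge-c\Theta'+\beta(\Theta')^q\ge(-c+\beta\epsilon^{q-1})\,\Theta'=c\,\Theta'>0,$$

a contradiction. Therefore $\varphi\le w$.

At $t=T_\epsilon$, the argument of $\Theta$ lies in $[-4,-1]$, where $\Theta\le3\epsilon$. Letting $\delta\to0$ proves the claim on $[0,1)^3$, and continuity extends it to the closed cube. ∎

The lemma needs no information on the other three faces. This allows it to be applied one cube at a time.

**Lemma 3 (The solution follows the erosion).** *Let $E_0\subset\mathbb Z^3$ be arbitrary.*

1. *If $x$ lies in a stable subset of $E_0$, then $\varphi(x,t)=1$ for all $t\geq 0$.*
2. *If $x\notin E_k$ with $k\ge1$, then $\varphi(x,t)\le1/10$ for all $t\ge Ck^q$.*

*Proof.* Let $F\subset E_0$ be stable. We show that $\phi_F$ is a stationary subsolution. Fix $y$, and let $y^*$ be a nearest point of $[F]$. Either $y^*$ is interior to a unit segment of $[F]$, or it is a site of $F$ and has two opposite neighbours in $F$. In both cases there is an $i$ such that $y^*+se_i\in[F]$ for all small $|s|$. It follows that

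$$\phi_F(y+se_i)\ge\phi_F(y)\quad\text{for all small }|s|.$$

A test function $w$ touching $\phi_F$ from above at $(y,t)$ therefore has $\partial_iw=0$ and $w_t=0$ there. By (5), $w_t+H(\nabla w)=0$. Since $\phi_F\le\varphi_0$, comparison gives $\phi_F\le\varphi\le1$, which proves the first claim.

For the second claim, we show by induction on $j$ that

$$\varphi(\cdot,jT_\epsilon)\le3j\epsilon\quad\text{on }Q_x,\qquad\text{for all }x\notin E_j. \tag{6}$$

This holds for $j=0$. Let $x\notin E_{j+1}$. If $x\notin E_j$, the bound follows from monotonicity in time. Otherwise, for each $i$, one of the sites $x\pm e_i$ is outside $E_j$. The cubes of these three sites contain three faces of $Q_x$ that meet at a corner, so Lemma 2 applies with $\lambda=3j\epsilon$.

Finally, take $j=k$ and $\epsilon=1/(30k)$ in (6). Then $kT_\epsilon=8\cdot30^{q-1}k^q/\beta$. ∎

### 3.3 Hardness results

For $H(p)=\min_i|p_i|$, the standard upwinding of each $|p_i|$ [17] gives

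$$U^{k+1}=U^k-\delta t\,\min_i\max\big(D_i^-U^k,\,-D_i^+U^k,\,0\big), \tag{7}$$

where $D_i^\pm$ are the one-sided difference quotients. This scheme is monotone for $0<\tau\le1$.

**Theorem 4 (Simulation by a Hamilton–Jacobi equation).** *Fix a cellular automaton. A prediction problem with $D$ steps and answer $b\in\{0,1\}$ has a fast reduction to data $\varphi_0$ and a point $x_*$. The data have period $O(D)$, values in $[0,1]$ and Lipschitz constant 2, and each of the following values is within $1/5$ of $b$.*

- *(a) $U^{n_t}(x_*)$ for the upwind scheme (7), with any fixed $\tau\in(0,1]$, with $h=1$, and with $n_x\le n_t=O(D)$.*
- *(b) $\varphi(x_*,T)$ for any $H$ satisfying (5), with $T=O(D^q)$.*
- *(c) $U^{n_t}(x_*)$ for any monotone scheme for such an $H$, on a mesh with $n_x\le n_t=O(D^{2q})$.*

*In particular, computing any of these values with tolerance $1/4$ is P-hard.*

*Proof.* We first draw the computation. Carry every bit of the automaton together with its complement. One update of one cell is then a fixed circuit of AND and OR gates. Draw this circuit in a box of fixed size, with terminals on the faces, so that translated copies fit together.

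The box $(j,k)$ receives the state of cell $j$ from box $(j,k-1)$ and exchanges copies of it with boxes $(j\pm1,k)$. It passes the updated state to box $(j,k+1)$. Use the boxes with $|j|\le D$ and $1\le k\le D$, and supply the initial states as inputs. Missing lateral terminals are set to 0, which does not affect the middle cell after $D$ steps.

A directed path visits at most two boxes for each $k$, so the drawing has size $O(D)$. Its repetitive structure makes it fast to construct. Lemma 1 gives $E_0$, $x_*$ and $K=O(D)$, such that $x_*$ lies in a stable subset of $E_0$ if $b=1$, and $x_*\notin E_K$ if $b=0$. Take $\varphi_0=\phi_{E_0}$.

By Lemma 3, $|\varphi(x_*,t)-b|\le1/10$ for all $t\ge CK^q$. This proves (b).

For (c), choose an integer $T=O(D^q)$ that is at least $CK^q+1$ and at least $\tau$ times the period. Choose $1/h$ to be a sufficiently large integer multiple of $T$. By (3), the discretization error up to time $T+1$ is at most $1/10$. Then $n_t=\lceil T/(\tau h)\rceil=O(D^{2q})$ has the required properties.

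For (a), the initial grid values are $U^0=\mathbf 1_{E_0}$, and (7) can be written as

$$U^{k+1}=(1-\tau)U^k+\tau\mathcal MU^k,\qquad \mathcal MU(x)=\max_i\min\big(U(x-e_i),U(x),U(x+e_i)\big).$$

The indicator function of a stable set is a fixed point of $\mathcal M$. By monotonicity, $U^k(x_*)=1$ for all $k$ when $b=1$.

To treat $b=0$, set $a_j^k=\sup_{x\notin E_j}U^k(x)$. Then $a_0^k=0$, because $0\le U^k\le U^0$. If $x\notin E_j$ with $j\ge1$, then for each $i$ one of the sites $x-e_i$, $x$, $x+e_i$ lies outside $E_{j-1}$. Hence $\mathcal MU^k(x)\le a_{j-1}^k$, and

$$a_j^{k+1}\le(1-\tau)a_j^k+\tau a_{j-1}^k .$$

Induction on $k$ gives $a_j^k\le2^j(1-\tau/2)^k$. Thus $U^{n_t}(x_*)\le1/5$ once $n_t\ge CK/\tau$. Enlarging the constant ensures $n_x\le n_t$.

Since $1/5+1/4<1/2$, rounding an approximation with tolerance $1/4$ recovers $b$. ∎

The scheme (7) is nonexpansive in the maximum norm, so it can be time-stepped with $O(\log n_t)$ bits of precision. Problem (a) is therefore in P, and hence P-complete.

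**Corollary 5 (Depth lower bounds).** *Under Assumption 1, no monotone scheme for (1), (5) has a fast solver. Under Assumption 3, no solver with polynomial work has depth $O(n_t^\gamma)$ on meshes with $n_x\le n_t$ if*

- *$\gamma<1$ and the scheme is (7), or*
- *$\gamma<1/(2q)$ and the scheme is any monotone scheme.*

*Proof.* Compose the solver with the reduction of Theorem 4. ∎

Thus, under Assumption 3, sequential time-stepping has the optimal depth exponent for (7). Part (b) of Theorem 4 shows that changing the discretization cannot give a fast algorithm either. It applies to every method that approximates the viscosity solution, including high-order methods.

For a restricted class of algorithms, no assumption is needed. Call an algorithm *order preserving* if it is a circuit whose gates are nondecreasing real functions of two arguments. Examples are nonnegative linear combinations, the Hopf–Lax formula for convex Hamiltonians, and time-stepping with (7).

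We use the following result of Raz and McKenzie [19], extended to real gates by Bonet et al. [20]. There are a constant $c>0$ and Boolean functions of $n$ variables, for infinitely many $n$, that have AND/OR circuits of polynomial size but require depth $\Omega(n^c)$ in every order-preserving circuit.

**Corollary 6 (An unconditional bound).** *For each monotone scheme for (1), (5), there is a $c'>0$ with the following property. For infinitely many meshes with $n_x\le n_t$, every order-preserving solver with tolerance $1/4$ has depth $\Omega(n_t^{c'})$, regardless of its work.*

*Proof.* Draw a polynomial-size circuit for one of the above functions. Apply Lemmas 1 and 3 and the estimate (3), as in Theorem 4(c). This gives $n_t$ polynomial in $n$. By Lemma 1(3), each initial grid value is a nondecreasing function of at most one input bit. Rounding the output is also nondecreasing. The solver therefore gives an order-preserving circuit for the function, with two additional layers. ∎

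**Remark (Systems).** The differences of the solution of (7) satisfy a conservative scheme for the weakly hyperbolic system $\boldsymbol p_t+\nabla H(\boldsymbol p)=0$. The value $U^k(x_*)$ is a sum of $O(n_x)$ such differences, starting from a site outside $E_0$, where $U^k=0$. Solving this system of conservation laws with tolerance $O(1/n_x)$ is therefore equally hard.

## 4 Scalar conservation laws

The $L^1$ contraction prevents a scalar conservation law from duplicating a signal at full strength. Comparator gates need no duplication, since they conserve the number of ones. Section 4.1 shows that (2) evaluates comparator circuits, and Section 4.2 proves a converse.

### 4.1 Hardness results

Both flux components of (2) are convex, and they vanish for $0\le u\le1$. Any pattern of zeros and ones is thus a stationary solution and can store bits. Values above 1 move upward, and values below 0 move to the left.

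Consider an $n\times n$ array of bits, and the two operations

- $\mathrm{fill}(i)$: change the lowest 0 in column $i$ to 1;
- $\mathrm{erase}(j)$: change the rightmost 1 in row $j$ to 0.

**Lemma 7 (Array operations evaluate comparator circuits).** *A comparator circuit with $m$ wires and $G$ gates has a fast reduction to an array with $n=m(G+1)$, a list of $J=O(n^2)$ operations, and an output cell. Every operation finds a bit to change inside the array. At the end, the output cell holds the output of the circuit.*

*Proof.* See Appendix B. ∎

**Theorem 8 (Simulation by a conservation law).** *A comparator circuit with output $b$ has a fast reduction to an integer $T$ of polynomial size, a unit square $Q$, and data $u_0$ of period $4T$. The data are constant on unit squares and take values in $\{-1,0,1,2\}$. The entropy solution of (2) satisfies $u=b$ on $Q$ for all $t\ge T$.*

*Consequently, computing the average of $u(\cdot,T)$ over $Q$ with tolerance $1/4$ is CC-hard. So is solving any monotone scheme for (2) with tolerance $1/4$.*

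*Proof.* Take the array of Lemma 7. Identify cell $(i,j)$ with $[i,i+1]\times[j,j+1]$, so that the array occupies $[0,n]^2$. Put $\Delta=n+3$ and $T=(J+1)\Delta$.

Let $u_0$ equal the initial bits in the array, 1 on the strip $[0,n]\times[-T,0]$, and 0 elsewhere. Then make one change for each $k=1,\dots,J$:

- if operation $k$ is $\mathrm{fill}(i)$, set $u_0=2$ on cell $(i,-k\Delta)$;
- if operation $k$ is $\mathrm{erase}(j)$, set $u_0=-1$ on cell $(n-1+k\Delta,\,j)$.

Extend $u_0$ periodically. The copies do not overlap.

*Motion of one block.* Where $u\ge0$, equation (2) reduces on each vertical line to

$$u_t+\partial_y(u-1)^+=0. \tag{8}$$

For (8), jumps between 0 and 1 are stationary contacts, and jumps between 1 and 2 are contacts of speed 1. A block of value 2 and length 1 therefore travels upward through ones at unit speed.

Suppose that at time $s=0$ the block occupies $[-1,0]$ and meets a cell $[0,1]$ of value 0. Its front becomes a jump from 2 down to 0. This is an admissible shock for the convex flux in (8), and it has speed $1/2$. The front is at $y=s/2$ and the rear is at $y=s-1$. They meet at $s=2$ and $y=1$. The block has then disappeared, the cell has value 1, and no other cell has changed. This is the operation fill.

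Where $u\le1$, the function $v=1-u$ satisfies $v_t-\partial_x(v-1)^+=0$ on each horizontal line. By the same computation, a block of value $-1$ travels to the left through zeros and changes the first 1 that it meets to 0. This is the operation erase.

*The full solution.* Block $k$ reaches the array at time $k\Delta-1$ and is absorbed by time $k\Delta+n$. At that time block $k+1$ is still at distance 2 from the array. The operations are thus performed one at a time and in order. In particular, blocks of values 2 and $-1$ stay a positive distance apart.

Let $u$ be the piecewise constant function just described. Every space-time point has a neighbourhood in which either $u\ge0$ or $u\le1$.

In the first case, the horizontal flux and the horizontal Kruzhkov entropy fluxes are constant in the neighbourhood. The entropy inequalities for (2) then follow by integrating those for (8) in $x$. The second case is symmetric. By a partition of unity, $u$ is the entropy solution. It is stationary for $t\ge T$, and equals $b$ on the output cell $Q$.

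Finally, $\mathrm{TV}(u_0)=O(T)$. Choose $1/h$ to be a sufficiently large integer multiple of $T^3$, and take $n_t=\lceil T/\delta t\rceil$. By (4), the average of the discrete solution over $Q$ is within $1/5$ of $b$. The mesh has polynomial size, and rounding recovers $b$. ∎

### 4.2 A matching upper bound

Call a scheme, in any fixed dimension, *split* if it has the form

$$u^{k+1}(x)=\sum_{j\in\mathcal N}\psi_j\big(u^k(x-j)\big),\qquad\sum_{j\in\mathcal N}\psi_j(s)=s, \tag{9}$$

where $\mathcal N$ is a fixed stencil and each $\psi_j$ is nondecreasing. The Lax–Friedrichs and Engquist–Osher schemes are split under their CFL conditions. For $\tau\le1$, the upwind scheme for (2) is split, with

$$\psi_{-e_1}(s)=-\tau(-s)^+,\qquad\psi_{e_2}(s)=\tau(s-1)^+,\qquad\psi_0=s-\psi_{-e_1}-\psi_{e_2}.$$

**Theorem 9 (Split schemes reduce to comparator circuits).** *Suppose the $\psi_j$ are piecewise linear with rational coefficients and breakpoints, and the data lie in a fixed interval. Then solving (9) with tolerance $\epsilon$ has a fast reduction to the evaluation of comparator circuits of size polynomial in $N$ and $1/\epsilon$.*

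*Proof.* See Appendix C. ∎

Together, Theorems 8 and 9 show that the upwind scheme for (2) has a fast solver *if and only if* Assumption 2 fails. They also show that CC-hardness cannot be improved to P-hardness for these schemes, unless every problem in P reduces to comparator circuits.

## 5 Consequences for MGRIT

Consider MGRIT with coarsening factor $m$ and $L$ levels. Call the coarse-grid operators *inexpensive* if setting up and applying one coarse time step is fast, in the sense of Section 2.1. They may be nonlinear, may depend on the current iterate, and may require much more work than a fine step. We assume that the fine steps, grid transfers and initial iterate are also fast to compute.

Relaxation takes $O(m)$ sequential steps on each level, and the coarsest level takes $n_t/m^{L-1}$ steps. One V-cycle therefore has depth

$$\big(Lm+n_t/m^{L-1}\big)\operatorname{polylog}N. \tag{10}$$

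**Corollary 10 (Iteration counts).** *For every choice of inexpensive coarse-grid operators, the following hold for the worst-case number of iterations needed to reach tolerance $1/4$.*

1. *Take a fixed $m$ and coarsen to $O(1)$ time points. For any monotone scheme, the number of V-cycles is not polylogarithmic in $N$. This holds for (1), (5) under Assumption 1, and for (2) under Assumption 2.*
2. *Under Assumption 3, for the scheme (7) and every $\gamma<1$, the number of these V-cycles is not $O(n_t^\gamma)$.*
3. *Under Assumption 3, for the scheme (7) and every $\gamma<1$, two-level MGRIT or Parareal with $m=\lceil\sqrt{n_t}\,\rceil$ does not converge in $O(n_t^{\gamma/2})$ iterations.*

*Proof.* Multiply the iteration count by (10). In each case the resulting solver would contradict Corollary 5 or Theorem 8. ∎

With FCF-relaxation, MGRIT terminates after $O(n_t/m)$ iterations, because relaxation alone carries the initial data across the time domain. Parts 2 and 3 say that no inexpensive coarse-grid operator improves the exponent of this trivial bound. The same argument applies to Newton–MGRIT methods such as that of [8], when inner and outer iterations are counted together.

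## 6 Comparison to existing literature

Earlier negative results for hyperbolic problems, including those in [4, 6] and those surveyed in [3, 5], concern particular iterations or coarse propagators. They leave open the possibility of a better method, and [7, 8] supply such methods in important cases. The bounds above apply to all solvers. To our knowledge, they are the first such bounds for the viscosity or entropy solution of a fixed first-order PDE. They do not conflict with the experiments in [8], which are one-dimensional.

Embedding circuits in lattice dynamics is a well-established technique. P-completeness is known for three-dimensional majority automata [22], lattice gases [23], and bootstrap percolation on graphs [24]. Internal diffusion-limited aggregation has been related to CC [25]. Lemmas 1 and 7 follow this tradition, and Theorem 4(a) with $\tau=1$ is a result of the same kind.

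Those constructions operate at the scale of the lattice,so they need not survive numerical diffusion or mesh refinement. The essential step here is to realize the computation in the exact solution of a translation-invariant, contractive PDE. The estimates (3) and (4) then transfer it to every monotone scheme. The interpretation of a scalar conservation law as transport followed by sorting, which underlies Section 4, is due to Brenier [21].

Hardness and universality are also known for ordinary differential equations [26] and for particle paths in Euler flows [27]. Those results encode information at exponentially fine scales. Our reductions use meshes of polynomial size and a fixed tolerance.

## 7 Conclusions

Nonlinear hyperbolic equations can perform computations that are believed to be inherently sequential. A fixed Hamilton–Jacobi equation in three dimensions is P-hard to solve, and under Assumption 3 its upwind scheme admits no polynomial reduction in depth. The upwind scheme for a fixed scalar conservation law in two dimensions has exactly the parallel complexity of comparator circuits. For these equations, slow MGRIT convergence cannot be removed by better coarse-grid operators.

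These are worst-case results for specially chosen equations, and, apart from Corollary 6, the lower bounds rest on the assumptions of Section 2.2. They do not exclude efficient solvers for particular applications. They do show that a general convergence theory must use more structure than well-posedness, monotonicity and contractivity.

Several cases remain open. These include scalar laws with a nonconvex flux in one dimension, smooth fluxes in several dimensions, and the Euler and shallow water equations. It would also be useful to determine the optimal depth exponent for dissipative schemes, for which Corollary 5 gives the lower bound $1/(2q)$.

## Appendix A. Proof of Lemma 1 (Erosion evaluates circuits)

**Construction.** Repeat the drawing with period $\ell+2$ in each direction, and scale it by 8. The arcs then lie on *routing lines*, by which we mean axis-parallel lines whose two fixed coordinates are multiples of 8.

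Let the *scaffold* consist of all axis-parallel lines whose two fixed coordinates are congruent to 2 modulo 4. It meets no routing line.

To *anchor* a point $P\pm2e_i$ near a node $P$, choose $j\ne i$ and add the segment of length 4 in direction $e_j$ centred at that point. We call this segment a *crossbar*. Its ends lie on the scaffold, and it meets the routing lines only at its centre.

Now form *beams* as follows.

- At an AND node, join the two incoming arcs into one beam.
- At an OR node, extend each incoming arc by 2 beyond the node, and anchor its new end.
- At an input $P$, choose an axis $i$ perpendicular to the outgoing arc, and anchor both points $P\pm2e_i$. If the input is 1, add the beam joining them.

Let $E_0$ be the set of integer points on the scaffold, crossbars and beams. Let $x_*$ be the scaled output node. The construction is local, so it is fast. Property 3 is immediate.

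We record two facts.

(F1) Two adjacent sites of $E_0$ lie on a common beam, crossbar or scaffold line. Indeed, all these segments have even fixed coordinates and even endpoints. So one of the two sites has exactly one odd coordinate, and the only segment through it runs in that direction and contains the other site.

(F2) At most one beam in each direction contains a given node, and a site interior to an arc lies on no other beam, crossbar or scaffold line. This holds because arcs meet only at nodes and are not parallel there, except for the joined pairs. The extensions and input beams therefore lie on parts of routing lines that no arc uses.

**Output 1.** Call a beam *true* if each of its ends is anchored or is a node of value 1. Every node of value 1 is interior to a true beam. Let $F$ consist of the sites on the scaffold, the crossbars and the true beams. Every site of $F$ is interior to one of these segments or lines, so $F$ is stable. If the output is 1, then $x_*\in F$.

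**Output 0.** Let $P$ be a node of value 0, and let $r$ be the length, before scaling, of the longest directed path ending at $P$. We show by induction on $r$ that $P\notin E_{8r+1}$. It suffices to find, on each of the three axes, a neighbour of $P$ outside $E_{8r}$.

If no beam along an axis has $P$ in its interior, then (F1) and (F2) show that one neighbour on that axis is outside $E_0$.

Otherwise, that beam contains an arc that arrives at $P$ from a node $P'$ of value 0. Let this arc have scaled length $8a$. By induction, $P'\notin E_{8(r-a)+1}$. By (F1) and (F2), the $8a-1$ sites between $P'$ and $P$ have no neighbours in $E_0$ off the axis. They are therefore removed at a rate of at least one per step, and the neighbour of $P$ is outside $E_{8r}$.

Since $r\le\ell$, this proves property 2. ∎

## Appendix B. Proof of Lemma 7 (Array operations evaluate comparator circuits)

Number the rows upward and the columns rightward, from 0 to $n-1$. Initially, the input bits occupy rows $0,\dots,m-1$ of column $n-1$, and all other cells are 0.

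We perform one round for each gate. At the start of round $r=1,\dots,G$, the following invariant holds.

- The rows $(r-1)m,\dots,rm-1$ are assigned to the wires.
- Each of these rows holds the bit of its wire in a known column of index at least $n-rm$, and is 0 elsewhere.
- All rows of index at least $rm$, and all columns of index less than $n-rm$, are 0.

Divide the wires into groups numbered $s=0,\dots,m-2$. One group is the pair on which gate $r$ acts, and the others are single wires. Group $s$ uses column $c_s=n-(r+1)m+s$.

Process the groups in increasing order. Let $j_s$ be the lowest of the rows $rm,\dots,(r+1)m-1$ not yet assigned to a wire, and do the following.

1. Apply $\mathrm{fill}(c_s)$ a total of $j_s$ times. Column $c_s$ now has ones exactly in rows $0,\dots,j_s-1$.
2. Apply erase to the row of each wire in the group. In this row, the only ones other than the wire's bit are in columns $c_0,\dots,c_s$, to the left of that bit. If the bit is 1, it is erased. If it is 0, the cell in column $c_s$ is erased. In both cases, the cell in column $c_s$ now equals the original bit.
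3. Apply $\mathrm{fill}(c_s)$ once for each wire in the group. The ones of the column now form an initial segment, whose length is $j_s$ plus the sum of the group's bits.

For a single wire, row $j_s$ of column $c_s$ now holds its bit. For the pair $a,b$, rows $j_s$ and $j_s+1$ hold $a\vee b$ and $a\wedge b$. Assign these rows to the corresponding wires.

After all groups have been processed, a new row of group $s$ contains its bit in column $c_s$ and ones in columns $c_{s+1},\dots,c_{m-2}$. It is 0 elsewhere. Apply erase to this row $m-2-s$ times. This removes exactly those ones and restores the invariant.

Every operation finds a bit to change inside the array, and there are $O(Gmn)=O(n^2)$ operations. The row and column of a wire after round $r$ depend only on gate $r$. The list of operations is therefore independent of the bit values and is fast to construct. ∎

## Appendix C. Proof of Theorem 9 (Split schemes reduce to comparator circuits)

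After an affine change of variable, and after subtracting constants from the $\psi_j$, we may assume that the data lie in $[0,1]$ and $\psi_j(0)=0$. By (9),

$$\sum_j|\psi_j(s)-\psi_j(s')|=|s-s'|. \tag{11}$$

Hence each $\psi_j$ has Lipschitz constant at most 1, and the scheme is a contraction in $\ell^1$.

Let $\nu=|\mathcal N|$, and let $M$ be a large integer. For each $j$ and each integer $1\le r\le M\psi_j(1)$, create a *slot* of type $j$ and height $\min\{s:M\psi_j(s)\ge r\}$. The number $M'$ of slots satisfies $M-\nu\le M'\le M$. Order the slots by height, and let $n_j(a)$ be the number of slots of type $j$ among the first $a$.

If slot $a$ has height $s$, then $M\psi_j(s)-1\le n_j(a)\le M\psi_j(s)$. Summing over $j$ gives $Ms-\nu\le a\le Ms$. Therefore

$$|n_j(a)-M\psi_j(a/M)|\le\nu+1,\qquad 0\le a\le M'. \tag{12}$$

Give each grid cell $M'$ wires, of which $\min(\lfloor Mu^0(x)\rfloor,M')$ initially carry a 1. In each time step, sort the wires of every cell with comparators, placing the ones first. Then relabel wire $a$ of cell $x$ as a wire of cell $x+j$, where $j$ is the type of slot $a$. Every cell again has exactly $M'$ wires.

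The numbers $a^k(x)$ of ones in the cells satisfy

$$a^{k+1}(x)=\sum_j n_j\big(a^k(x-j)\big).$$

By (12), $a^k/M$ satisfies (9) with an error of $O(1/M)$ per cell and step. By (11),

$$\|a^{n_t}/M-u^{n_t}\|_{\ell^1}\le CN/M .$$

Taking $M=\lceil CN/\epsilon\rceil$ gives the required tolerance. The slot heights are explicit rational numbers, so the circuit is fast to construct. Evaluating its output wires in parallel and counting the ones gives the solution. ∎
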